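\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{probl}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ii}{1\!\!1}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\R{{\mathcal R}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\PP{\mathscr{P}}

\title[An elementary solution of the KMP for random measures]{An elementary solution of the full moment problem for random sub-probabilities and point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite dimensional moment problem, random measure, point process, Bernstein approximation, Stieltjes condition.}

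\begin{document}

\begin{abstract}
Infusino and Kuna characterized the moment sequences of random sub-probabilities on $\RR^d$ by positive semi-definiteness conditions alone. We give a short proof of their theorem which uses no spectral theory, no Positivstellensatz and no previously solved moment problem. The representing measure is the limit of explicit measures, whose non-negativity follows from the Cauchy--Schwarz inequality. Conditioning on one linear statistic then gives their criteria for point configurations, in terms of moments or of correlation functions, under the Stieltjes condition on compact sets. We show by an example that, for these last criteria, a Stieltjes bound on an arbitrary total set of test functions is not enough.
\end{abstract}

\maketitle

\section*{Introduction}

Given a set $K$ of non-negative Radon measures on $\RR^d$, the full $K-$moment problem (KMP) asks which sequences $m=(m^{(n)})_{n\in\NN_0}$ have the form $m^{(n)}=\int_K\eta^{\otimes n}\mu(d\eta)$ for a non-negative measure $\mu$. Infusino and Kuna \cite{IK} studied it for sub-probabilities, probabilities and point configurations. For sub-probabilities they proved that three families of positive semi-definiteness conditions are necessary and sufficient, with no assumption on the growth of $m$ \cite[Theorem~2.6]{IK}. We refer to this as the main theorem.

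Two proofs of it are given in \cite{IK}, and both are reductions to a general representation theorem. The first uses \cite{IKR} and \cite{S74}, and through them the spectral theory of commuting operators over a nuclear space. The second uses \cite{GIKM}, and through it Jacobi's Positivstellensatz \cite{Ja}.

In this article we construct $\mu$ directly. Given a sub-probability $\eta$, make $N$ independent trials, each of which produces a point according to $\eta$, or no point with probability $1-\eta(\RR^d)$. The law of the outcome is a \emph{polynomial} in $\eta$. Its average over $\mu$ can therefore be written down from $m$ before $\mu$ is known to exist. The Cauchy--Schwarz inequality shows that this expression is non-negative. Giving mass $1/N$ to each point produced, we obtain a measure $\mu_N$ on the sub-probabilities whose moments differ from $m$ by $O(1/N)$. Any limit point of $(\mu_N)$ solves the problem.

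The paper is organized as follows. Section~\ref{sec1} fixes the notation. Subsection~\ref{secsub} contains the whole proof of the main theorem. The proof gives slightly more: the $m^{(n)}$ need not be assumed to be measures, and the growth assumptions retained in \cite[Corollary~2.7]{IK} are superfluous. Probabilities are treated in Subsection~\ref{secprob}. In Subsection~\ref{secrad} we cut a random measure of unbounded mass into slices of bounded mass and apply the main theorem to each slice. The only additional moment theory needed there is on the half-line. This yields the criteria of \cite[Corollaries~2.10 and~2.11]{IK} for point configurations in Subsection~\ref{secconf}, and those of \cite[Theorems~3.9 and~3.10]{IK} for correlation functions in Section~\ref{seccor}.

For point configurations our growth hypothesis is not literally that of \cite{IK}. There a Stieltjes bound is required on some total set $E$ of test functions, whereas we require it on compact subsets of $\RR^d$. Our hypothesis follows from theirs whenever the span of $E$ contains enough non-negative functions (Lemma~\ref{lemdet}). This covers the explicit set in \cite[Lemma~3.8]{IK}, and also the multiplicatively closed sets used to derive \cite[Theorems~3.9 and~3.10]{IK}. For an arbitrary total set $E$ the uniqueness assertions in those four results are false, as we show in Appendix~\ref{appex}. That example does not concern the main theorem and is not used in any other proof.

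We close with related work and the origin of our tools. General theorems on compactly supported representing measures offer further routes to the main theorem. In \cite{IKKM23} such theorems are obtained from Nussbaum's theorem and the projective limits of \cite{IKKM22}, or from the functional calculus in Banach algebras. Atanasiu \cite{At24,At26} reduces them to earlier integral representations of Berg--Maserick type (cf.\ \cite[Chapter~4]{BCR}). In \cite{At24} the stability of the positivity conditions under products is read off from the representing measure. We go in the opposite direction, and our Lemma~\ref{lemprod} is a form of the familiar fact that commuting positive operators have a positive product. Its two ingredients are known: a standard identity for quadratic modules, also used in \cite{At24}, and the iterated Cauchy--Schwarz inequality of \cite[Chapter~4, Proposition~1.12]{BCR} and \cite[Lemma~3.4]{IKKM23}. The measures $\mu_N$ adapt the classical solution of Hausdorff's problem \cite{Ha,HS}, and the count of repeated indices comes from proofs of de Finetti's theorem \cite{DF,Ki}. The slicing is in the spirit of Schm\"udgen's fibre theorem \cite[Chapter~13]{Sch17}. A finite dimensional existence theorem under the Stieltjes condition is proved in \cite{Sch20}, and uniqueness for point processes under a local condition of this kind is due to Lenard \cite{Le}. The polynomial descriptions of the sets $K$, and the arguments that pass to probabilities and to configurations once $\mu$ exists, are those of \cite{IK}.

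\section{Preliminaries}\label{sec1}

Let $\R$ be the Polish space of non-negative Radon measures on $\RR^d$ with the vague topology. Its subsets $\R_{sub}$ and $\R_{prob}$ are defined by $\eta(\RR^d)\le1$ and $\eta(\RR^d)=1$. We write $\langle f,\eta\rangle=\int f\,d\eta$ and
$$
\U:=\{\varphi\in\C_c^\infty(\RR^d):0\le\varphi\le1\},\qquad \Phi_\varphi(\eta):=\langle\varphi,\eta\rangle,\qquad (t)_n:=t(t-1)\cdots(t-n+1).
$$
Let $\PP$ be the algebra of polynomials $P(\eta)=\sum_{n=0}^N\langle p^{(n)},\eta^{\otimes n}\rangle$ with $p^{(0)}\in\RR$ and $p^{(n)}\in\C_c^\infty(\RR^{dn})$. Let $\F$ be the set of sequences $m=(m^{(n)})_{n\in\NN_0}$ in which $m^{(0)}\in\RR$ and $m^{(n)}$ is a symmetric distribution on $(\RR^{d})^n$. We write $m\in\F(\R)$ if all the $m^{(n)}$ are non-negative Radon measures. The \emph{Riesz functional} of $m\in\F$ is
$$
L_m(P):=\sum_{n=0}^N\langle p^{(n)},m^{(n)}\rangle,\qquad P\in\PP.
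$$
If $m\in\F(\R)$, we use the same formula for Borel coefficients $p^{(n)}$ that are $m^{(n)}-$integrable.

\begin{probl}[KMP]\label{KMP}
Given $m\in\F$ and a Borel set $K\subseteq\R$, find a finite non-negative Borel measure $\mu$ on $K$ such that every $P\in\PP$ is integrable and $L_m(P)=\int P\,d\mu$.
\end{probl}

We then say that $\mu$ \emph{realizes} $m$ on $K$. This agrees with the notion used in \cite{IK} (see Appendix~\ref{appframe}).

\begin{definition}
For a linear functional $L$ on a commutative unital real algebra $A$, set
$$
\Q(L):=\{b\in A: L(bh^2)\ge0\ \text{ for all } h\in A\}.
$$
In $\Q(L_m)$ the algebra is always $\PP$.
\end{definition}

The set $\Q(L)$ is a convex cone, stable under multiplication by squares. For $b\in\Q(L)$ we have the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
L(bgh)^2\le L(bg^2)\,L(bh^2),\qquad g,h\in A.
\end{equation}
We shall also use two standard facts.
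\begin{enumerate}
\item[(F1)] The space $\R_{sub}$ is compact. Polynomials are continuous on $\R$ and separate points, so by the Stone--Weierstrass theorem they are dense in $\C(K)$ for every compact $K\subseteq\R$.
\item[(F2)] A distribution on $\RR^{dn}$ that is non-negative on all $\varphi_1\otimes\cdots\otimes\varphi_n$ with $\varphi_i\in\U$ is a non-negative Radon measure. Indeed, its convolutions with product mollifiers are non-negative.
\end{enumerate}

\section{Realizability in terms of moment functions}

\subsection{The moment problem on $\R_{sub}$}\label{secsub}\ \\
We first show that the positivity conditions can be multiplied.

\begin{lemma}\label{lemprod}
If $a$, $1-a$ and $b$ belong to $\Q(L)$, then so does $ab$.
\end{lemma}

\begin{proof}
Put $u:=1-a$. Both $1=a+u$ and $1-u^2=a+au^2+ua^2$ lie in $\Q(L)$, so $L(u^{2n})\le L(u^{2n-2})\le\dots\le L(1)$. Fix $h\in A$ and set $c_n:=L(bh^2u^n)$, so that $c_0\ge0$. By \eqref{CS}, applied to $1$ and to $b$,
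$$
c_n^2\le L(b^2h^4)\,L(1)\qquad\text{and}\qquad c_n^2\le c_0\,c_{2n}.
$$
If $c_1>c_0$, the second inequality gives $c_0>0$ and $c_{2^k}/c_0\ge(c_1/c_0)^{2^k}\to\infty$, which contradicts the first. Hence $L(abh^2)=c_0-c_1\ge0$.
\end{proof}

For $m\in\F(\R)$, the equivalence of (i) and (ii) below, together with uniqueness, is \cite[Theorem~2.6]{IK}.

\begin{theorem}\label{thmsub}
For $m\in\F$ the following are equivalent.
\begin{enumerate}[(i)]
\item The sequence $m$ is realized by a measure $\mu$ on $\R_{sub}$.
\item $L_m(h^2)\ge0$, $L_m(\Phi_\varphi h^2)\ge0$ and $L_m((1-\Phi_\varphi^2)h^2)\ge0$ for all $h\in\PP$ and $\varphi\in\U$.
\item $L_m(\Phi_\varphi h^2)\ge0$ and $L_m((1-\Phi_\varphi)h^2)\ge0$ for all $h\in\PP$ and $\varphi\in\U$.
\end{enumerate}
In this case $\mu$ is unique.
\end{theorem}

\begin{proof}\ \\
\textbf{Necessity and uniqueness.}
The polynomials in (ii) are non-negative on $\R_{sub}$, so (i) implies (ii). The identity $2(1-\Phi_\varphi)=(1-\Phi_\varphi^2)+(1-\Phi_\varphi)^2$ shows that (ii) implies (iii). Uniqueness follows from (F1).

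\smallskip
\noindent\textbf{Sufficiency.}
Assume (iii). Starting from $b=1$ and applying Lemma~\ref{lemprod} repeatedly, we get
\begin{equation}\label{prod}
L_m\big(\Phi_{\varphi_1}\cdots\Phi_{\varphi_k}(1-\Phi_\chi)^j\big)\ge0,\qquad j,k\in\NN_0,\quad\varphi_1,\dots,\varphi_k,\chi\in\U.
\end{equation}
The case $j=0$ and (F2) give $m\in\F(\R)$. The case $j=1$ shows that $L_m(\Phi_\chi^k)$ is non-increasing in $k$, and letting $\chi\uparrow1$ gives $m^{(k)}(\RR^{dk})\le m^{(0)}$. Thus $L_m$ is defined on all polynomials with bounded Borel coefficients, such as $T(\eta):=\eta(\RR^d)$.

For $0\le k\le N$ define a finite symmetric signed measure $\pi_{N,k}$ on $(\RR^{d})^k$ (a single point if $k=0$) by
$$
\langle g,\pi_{N,k}\rangle:=\binom Nk L_m\big(\langle g,\eta^{\otimes k}\rangle(1-T)^{N-k}\big).
$$
Letting $\chi\uparrow1$ in \eqref{prod} and using (F2), we see that $\pi_{N,k}\ge0$. Let $\mu_N$ be the sum over $k$ of the images of $\pi_{N,k}$ under
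$$
(x_1,\dots,x_k)\longmapsto\tfrac1N(\delta_{x_1}+\dots+\delta_{x_k})\in\R_{sub}.
$$
By the binomial theorem, $\mu_N$ has total mass $L_m(1)=m^{(0)}$.

For $1\le n\le N$ and $f\in\C_c^\infty(\RR^{dn})$ we have
$$
\int\langle f,\eta^{\otimes n}\rangle\,\mu_N(d\eta)=\frac1{N^n}\sum_{k=0}^N\ \sum_{i_1,\dots,i_n=1}^k\int f(x_{i_1},\dots,x_{i_n})\,d\pi_{N,k}.
$$
Since $(k)_n\binom Nk=(N)_n\binom{N-n}{k-n}$, the terms with distinct indices add up to
$$
\frac{(N)_n}{N^n}\,L_m\Big(\langle f,\eta^{\otimes n}\rangle\sum_{k=n}^N\binom{N-n}{k-n}T^{k-n}(1-T)^{N-k}\Big)=\frac{(N)_n}{N^n}\langle f,m^{(n)}\rangle.
$$
For each $k$ there are at most $N^n-(N)_n\le\binom n2N^{n-1}$ other terms. Therefore
$$
\Big|\int\langle f,\eta^{\otimes n}\rangle\,\mu_N(d\eta)-\langle f,m^{(n)}\rangle\Big|\le\frac{n(n-1)}N\,\|f\|_\infty\,m^{(0)}.
$$
As $\R_{sub}$ is compact, a subsequence of $(\mu_N)$ converges weakly, and its limit realizes $m$.
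\end{proof}

\subsection{The moment problem on $\R_{prob}$}\label{secprob}\ \\
We next recover \cite[Theorem~2.8]{IK}.

\begin{corollary}
A sequence $m\in\F(\R)$ is realized by a unique measure on $\R_{prob}$ if and only if it satisfies Theorem~\ref{thmsub}(ii) and $m^{(1)}(\RR^d)=m^{(0)}$.
\end{corollary}

\begin{proof}
If $\mu$ realizes $m$ on $\R_{sub}$, then $m^{(0)}-m^{(1)}(\RR^d)=\int(1-\eta(\RR^d))\,\mu(d\eta)$. The integrand is non-negative and vanishes exactly on $\R_{prob}$. Now apply Theorem~\ref{thmsub}.
\end{proof}

\subsection{The moment problem on semi-algebraic subsets of $\R$}\label{secrad}\ \\
When the mass is unbounded we impose a growth condition, with the convention $1/0=\infty$.

\begin{definition}
A sequence $m\in\F(\R)$ satisfies the \emph{local Stieltjes condition} if
\begin{equation}\label{S}\tag{S}
\sum_{n=1}^\infty m^{(2n)}(\Lambda^{2n})^{-\frac1{4n}}=\infty\qquad\text{for every compact }\Lambda\subset\RR^d.
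\end{equation}
\end{definition}

We use two classical one-dimensional results (see \cite[Chapters~3 and~4]{Sch17}). By \emph{Stieltjes' theorem}, if the matrices $(s_{i+j})$ and $(s_{i+j+1})$ are positive semi-definite, then $(s_n)$ is the moment sequence of a non-negative measure on $[0,\infty)$. By \emph{Carleman's criterion}, there is only one such measure if $\sum_ns_n^{-1/(2n)}=\infty$.

\begin{lemma}\label{lemw}
If $m\in\F(\R)$ satisfies \eqref{S}, there is a smooth function $w>0$ on $\RR^d$ such that the numbers $s_n(w):=\langle w^{\otimes n},m^{(n)}\rangle$ are finite and $\sum_ns_{2n}(w)^{-1/(4n)}=\infty$.
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $(\theta_k)_{k\in\NN}$ in $\U$, and put $w_1:=\theta_1$, $N_0:=0$. Given $w_k$, use \eqref{S} to choose $N_k>N_{k-1}$ with $\sum_{n=1}^{N_k}(1+s_{2n}(w_k))^{-1/(4n)}\ge k$. Then put $w_{k+1}:=w_k+\varepsilon_k\theta_{k+1}$, with $\varepsilon_k>0$ so small that $s_n(w_{k+1})\le s_n(w_k)+2^{-k}$ for $n\le2N_k$. The function $w:=\lim_k w_k$ satisfies $s_n(w)\le1+s_n(w_k)$ for all $k$ and $n\le2N_k$, which gives both claims.
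\end{proof}

\begin{theorem}\label{thmrad}
Let $m\in\F(\R)$ satisfy \eqref{S}, let $(P_i)_{i\in I}$ be any family in $\PP$, and let $K:=\{\eta\in\R:P_i(\eta)\ge0\text{ for all }i\in I\}$. Then $m$ is realized by a unique measure on $K$ if and only if $1$, all $\Phi_\varphi$ with $\varphi\in\U$, and all $P_i$ belong to $\Q(L_m)$.
\end{theorem}

\begin{proof}\ \\
\textbf{Necessity.} All the listed polynomials are non-negative on $K$.

\smallskip
\noindent\textbf{Sufficiency.}
If $m^{(0)}=0$, then $L_m=0$ by \eqref{CS}, so we may assume $m^{(0)}=1$. Take $w$ and $s_n:=s_n(w)$ from Lemma~\ref{lemw}, and now put $T(\eta):=\langle w,\eta\rangle$. Let $L$ be the Riesz functional of $m$ on the algebra $A:=\PP[T]$. Replacing $w$ by $\chi w$ with $\chi\in\U$ and letting $\chi\uparrow1$, we get by dominated convergence
\begin{equation}\label{ext}
\Q(L_m)\subseteq\Q(L)\qquad\text{and}\qquad T-\Phi_{\varphi w}\in\Q(L)\quad\text{for }\varphi\in\U.
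\end{equation}
In particular $1,T\in\Q(L)$, so the $s_n=L(T^n)$ are the moments of a unique probability $\nu$ on $[0,\infty)$.

Polynomials are dense in $L^4(\nu)$, by the following standard argument (cf.\ \cite{dJ}). If $g\in L^{4/3}(\nu)$ annihilates them, then $g_+\nu$ and $g_-\nu$ have the same moments, the $n-$th being at most $\|g\|_{4/3}\,s_{4n}^{1/4}$. Since $s_n^{1/n}$ is non-decreasing, $\sum_ns_{4n}^{-1/(8n)}=\infty$. Carleman's criterion gives $g_+\nu=g_-\nu$, so $g=0$.

We now condition on $T$. For $P\in A$ and $q\in\RR[t]$, \eqref{CS} gives $|L(q(T)P)|\le L(P^2)^{1/2}\|q\|_{L^2(\nu)}$. Hence there is a unique $\widehat P\in L^2(\nu)$, linear in $P$ and of norm at most $L(P^2)^{1/2}$, such that
$$
L(q(T)P)=\int q\widehat P\,d\nu,\qquad q\in\RR[t].
$$
The functions $\widehat{TP}$ and $t\widehat P$ lie in $L^{4/3}(\nu)$ and have the same integrals against polynomials, so they coincide. If $P\in\Q(L)$, then $\int q^2\widehat P\,d\nu\ge0$ for polynomials $q$, hence for all $q\in L^4(\nu)$, and so $\widehat P\ge0$. It follows that the functionals
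$$
L_k(P):=\int_{[k-1,k)}\widehat P\,d\nu,\qquad k\in\NN,
$$
satisfy $\sum_kL_k=L$, $\Q(L)\subseteq\Q(L_k)$ and $k-T\in\Q(L_k)$. By \eqref{ext}, both $\Phi_{\varphi w}$ and $k-\Phi_{\varphi w}$ lie in $\Q(L_k)$ for $\varphi\in\U$. Also $L_k(P)^2\le L(P^2)$, so on $\PP$ each $L_k$ is the Riesz functional of an element of $\F$.

The change of variable $\eta\mapsto w\eta/k$ induces an automorphism of $\PP$ and maps $\{T\le k\}$ homeomorphically onto $\R_{sub}$. Theorem~\ref{thmsub} therefore gives a unique measure $\mu_k$ on the compact set $\{T\le k\}$ that represents $L_k$ on $\PP$. We have $\int P_ih^2d\mu_k\ge0$ for $h\in\PP$, and by (F1) also for $h=\max(-P_i,0)$. So each $P_i$ is non-negative on the support of $\mu_k$, which is thus contained in $K$. Every $P\in\PP$ is a difference of two polynomials with non-negative coefficients, so by monotone convergence $\sum_k\mu_k$ realizes $m$ on $K$.

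\smallskip
\noindent\textbf{Uniqueness.}
Let $\mu$ realize $m$ on $\R$. Then $\int\eta^{\otimes n}\mu(d\eta)=m^{(n)}$ as measures, so $T<\infty$ almost everywhere and $\mu$ represents $L$ on $A$. In particular $T$ has law $\nu$. The identity $\int q(T)P\,d\mu=\int q\widehat P\,d\nu$ extends from polynomials to all $q\in L^2(\nu)$. Taking $q=\Ii_{[k-1,k)}$ shows that the restriction of $\mu$ to $\{k-1\le T<k\}$ represents $L_k$, so it equals $\mu_k$.
\end{proof}

\subsection{The moment problem on multiple and simple point configurations}\label{secconf}\ \\
Let $\ddot\Gamma$ be the set of $\eta\in\R$ that are integer valued on bounded Borel sets, that is, the locally finite sums $\sum_i\delta_{x_i}$. Let $\Gamma\subset\ddot\Gamma$ consist of the sums with distinct $x_i$. The \emph{factorial polynomials} $\Phi_{\varphi,n}\in\PP$ are defined by the formal power series
$$
\sum_{n=0}^\infty\frac{z^n}{n!}\Phi_{\varphi,n}(\eta)=\exp\langle\ln(1+z\varphi),\eta\rangle .
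$$
Thus $\Phi_{\varphi,0}=1$, $\Phi_{\varphi,1}=\Phi_\varphi$ and $\Phi_{\varphi,2}=\Phi_\varphi^2-\Phi_{\varphi^2}$. On $\ddot\Gamma$ the series equals $\prod_i(1+z\varphi(x_i))$, so $\Phi_{\varphi,n}\ge0$ there for $\varphi\in\U$. For any $\eta\in\R$ and any compact $\Lambda$,
\begin{equation}\label{fall}
\Phi_{\varphi,n}(\eta)\longrightarrow(\eta(\Lambda))_n\qquad\text{as }\varphi\downarrow\Ii_\Lambda,\ \varphi\in\U.
\end{equation}

\begin{corollary}\label{corconf}
Let $m\in\F(\R)$ satisfy \eqref{S}.
\begin{enumerate}[(a)]
\item It is realized by a unique measure on $\ddot\Gamma$ if and only if $\Phi_{\varphi,n}\in\Q(L_m)$ for all $\varphi\in\U$ and $n\in\NN_0$.
\item It is realized by a unique measure on $\Gamma$ if and only if $\Phi_{\varphi,n}\in\Q(L_m)$ for all $\varphi\in\U$ and $n=0,1,2$, and $m^{(2)}(\{(x,x):x\in\Lambda\})=m^{(1)}(\Lambda)$ for all compact $\Lambda$.
\end{enumerate}
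\end{corollary}

\begin{proof}
(a) Suppose that $\eta\in\R$ and all $\Phi_{\varphi,n}(\eta)\ge0$. By \eqref{fall}, $(\eta(\Lambda))_n\ge0$ for all $n$, which forces $\eta(\Lambda)\in\NN_0$ for every compact $\Lambda$. By inner regularity $\eta\in\ddot\Gamma$. So these inequalities define $\ddot\Gamma$, and Theorem~\ref{thmrad} applies.

(b) Apply Theorem~\ref{thmrad} to $K:=\{\eta\in\R:\Phi_{\varphi,2}(\eta)\ge0\text{ for all }\varphi\in\U\}\supseteq\Gamma$. By \eqref{fall}, each $\eta\in K$ gives every closed ball mass $0$ or at least $1$. Hence $\eta=\sum_xa_x\delta_x$, where $x$ runs over a locally finite set and $a_x\ge1$. If $\mu$ realizes $m$ on $K$, then
$$
m^{(2)}(\{(x,x):x\in\Lambda\})-m^{(1)}(\Lambda)=\int\sum_{x\in\Lambda}a_x(a_x-1)\,\mu(d\eta).
$$
This vanishes for all compact $\Lambda$ exactly when $\mu$ is concentrated on $\Gamma$.
\end{proof}

\section{Realizability in terms of correlation functions}\label{seccor}

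The \emph{correlation sequence} $\rho$ of $m$ is given by $\langle\varphi^{\otimes n},\rho^{(n)}\rangle=L_m(\Phi_{\varphi,n})$. Conversely, $m^{(n)}$ is the sum, over all partitions of $\{1,\dots,n\}$, of the image of $\rho^{(k)}$ under the corresponding diagonal embedding, where $k$ is the number of blocks. So each $\rho\in\F(\R)$ determines an $m\in\F(\R)$, and to realize $\rho$ as a correlation sequence is to realize $m$. Only the growth conditions have to be compared.

\begin{definition}[{\cite[Definition~2.1]{IK}}]\label{defdet}
A sequence $\xi\in\F(\R)$ is \emph{Stieltjes determining} if there are a total set $E\subset\C_c^\infty(\RR^d)$ and numbers $\xi_n\ge0$ such that
$$
|\langle f_1\otimes\dots\otimes f_{2n},\xi^{(2n)}\rangle|\le\xi_n^2\quad\text{for all }f_1,\dots,f_{2n}\in E,\qquad\sum_{n=1}^\infty\Big(\inf_{k\ge n}\xi_k^{\frac1{2k}}\Big)^{-1}=\infty.
$$
\end{definition}

The divergence of this series is the Denjoy--Carleman form of the quasi-analyticity of the class $C\{\sqrt{\xi_n}\}$ required in \cite{IK}. We call $E$ \emph{dominating} if, for every compact $\Lambda$, its span contains a function $g$ with $g\ge\Ii_\Lambda$ on $\RR^d$. The elements of a total set have no common zero. Hence a total set is dominating if it consists of non-negative functions, or if it is closed under multiplication, as in \cite[Lemma~3.6]{IK}. The set in \cite[Lemma~3.8]{IK} is dominating too, as it contains all rational translates of a non-negative bump function.

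\begin{lemma}\label{lemdet}
Let $m\in\F(\R)$ with $1,\Phi_\varphi\in\Q(L_m)$ for all $\varphi\in\U$. Let $\xi$ be either $m$ or its correlation sequence $\rho$. If $\xi\in\F(\R)$ is Stieltjes determining with a dominating set $E$, then $m$ satisfies \eqref{S}.
\end{lemma}

\begin{proof}
We may assume $m^{(0)}=1$. Fix a compact $\Lambda$ and $g\ge\Ii_\Lambda$ in the span of $E$. For some constant $C$,
$$
\xi^{(2n)}(\Lambda^{2n})\le\langle g^{\otimes2n},\xi^{(2n)}\rangle\le C^{2n}\xi_n^2.
$$
Letting $\varphi\downarrow\Ii_\Lambda$ and using Stieltjes' theorem, we find a probability $\nu$ on $[0,\infty)$ with $m^{(n)}(\Lambda^n)=\int t^nd\nu$, and then $\rho^{(n)}(\Lambda^n)=\int(t)_n\,d\nu$. In particular $a_n:=m^{(2n)}(\Lambda^{2n})^{1/(4n)}$ is non-decreasing. Treating $t\ge2n$ and $0\le t\le2n$ separately gives $t^n\le2^n(t)_n+(6n)^n$. So for either choice of $\xi$ there is $D>0$ with
$$
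a_n\le D\max\big(\xi_n^{1/(2n)},\sqrt n\big),\qquad n\in\NN.
$$
If $a_n\le D\sqrt n$ infinitely often, the partial sums $\sum_{k\le n}1/a_k\ge n/a_n$ are unbounded. Otherwise $a_n\le D\inf_{k\ge n}\xi_k^{1/(2k)}$ for all large $n$. In both cases $\sum_n1/a_n=\infty$.
\end{proof}

\begin{theorem}
Both statements of Corollary~\ref{corconf} remain true if \eqref{S} is replaced by the assumption that $m$, or its correlation sequence $\rho$, lies in $\F(\R)$ and is Stieltjes determining with a dominating set $E$. In terms of $\rho$, the last condition in (b) reads $\rho^{(2)}(\{(x,x):x\in\Lambda\})=0$.
\end{theorem}

\begin{proof}
The necessity of the conditions did not use \eqref{S}, and when they hold Lemma~\ref{lemdet} gives \eqref{S}. Finally, $m^{(2)}-\rho^{(2)}$ is the image of $m^{(1)}$ under $x\mapsto(x,x)$.
\end{proof}

In particular, the almost-increasing assumption in \cite[Theorems~3.9 and~3.10]{IK} is not needed.

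\section{Appendix}

\subsection{Comparison with the setting of \cite{IK}}\label{appframe}\ \\
In \cite{IK} the space $\C_c^\infty(\RR^d)$ is topologized by all weighted Sobolev norms. A representing measure is a Radon measure $\mu$ on its weak dual, concentrated on $K$, for which the seminorms $f\mapsto\|\Phi_f\|_{L^n(\mu)}$ are continuous. The weak topology induces the vague topology on $\R$, so such a measure solves Problem~\ref{KMP}. Conversely, a solution $\mu$ of Problem~\ref{KMP} is Radon because $\R$ is Polish. If $(B_k)$ are the unit lattice cubes, then
$$
\|\Phi_f\|_{L^n(\mu)}\le\sum_km^{(n)}(B_k^n)^{1/n}\sup_{B_k}|f|.
$$
By the Sobolev and Cauchy--Schwarz inequalities, the right-hand side is bounded by a weighted Sobolev norm of order $d$. So the two notions agree.

\subsection{An arbitrary total set does not suffice}\label{appex}\ \\
The Stieltjes bound ensures determinacy on a half-line, but $\Phi_f$ may take both signs when $f$ does. The next result shows that the uniqueness assertions of \cite[Theorem~2.2, Corollaries~2.10 and~2.11]{IK} need some restriction on $E$.

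\begin{prop}
For $d=1$ there are two different measures on $\Gamma$ with the same moment sequence $m$, such that $m$ and its correlation sequence are both Stieltjes determining, with $\xi_n=(2n)^{2n}$.
\end{prop}

\begin{proof}
We write $\|\eta\|$ for the total variation of $\eta$.

\smallskip
\noindent\textbf{Step 1: a total set.}
Let $(\varphi_i)$ run through a countable dense set of non-zero test functions, taking each value infinitely often. Let $\psi$ be smooth, supported in $[-1,0]$, and of both signs on every interval $(-\delta,0)$. Choose distinct numbers $b_i$ with $0<b_i-\max\operatorname{supp}\varphi_i<1$, and put $f_i:=\varphi_i+\psi(\cdot-b_i)/i$. Each $\varphi_i$ is the limit of a subsequence of $(f_l)$, so the $f_i$ form a total set.

A non-trivial linear combination of the $f_i$ changes sign just to the left of the largest $b_i$ involved. Hence, as $e$ ranges over the finite absolutely continuous elements of $\R$, the vectors $(\langle f_i,e\rangle)_{i\le j}$ form a convex cone that lies in no half-space, and so equals $\RR^j$. We can therefore choose recursively finite absolutely continuous measures $0\le e_1\le e_2\le\cdots$ with
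\begin{equation}\label{orth}
\langle f_1,e_1\rangle=1\qquad\text{and}\qquad\langle f_i,e_j\rangle=0\quad\text{for }i<j.
\end{equation}

\noindent\textbf{Step 2: kernels that reproduce polynomials.}
Fix $\frac12>\beta_1>\beta_2>\dots>\frac13$. Numbers $\varepsilon_j\in(0,1]$ with $\varepsilon_{j+1}\le\varepsilon_j/2$ will be chosen below. For $u\le0$ the function
$$
G_{j,u}(z):=\exp\big(-(1-z)^{\beta_j}-\varepsilon_j(1-z)^{1/2}-\varepsilon_j(z-u+1)^{1/2}\big)
$$
is holomorphic off $(-\infty,u-1]\cup[1,\infty)$, is real on $(u-1,1)$, and decays faster than any power of $|z|$. Cauchy's formula gives, for every real polynomial $p$,
\begin{equation}\label{repr}
p(u)=\int_\RR p(t)k_j(u,t)\,dt,\qquad k_j(u,t):=\frac{\operatorname{Im}G_{j,u}(t+i0)}{\pi(t-u)G_{j,u}(u)},
\end{equation}
where $k_j(u,t):=0$ for $u-1<t<1$. Using $|t-u|\ge1$ on both cuts and $|\sin x|\le|x|$ on the left one, we get, with an absolute constant $C$,
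\begin{equation}\label{kb}
|k_j(u,t)|\le C\exp\big(|u|^{\beta_j}+\varepsilon_j|u|^{1/2}-\varepsilon_j|t|^{1/2}\big)\cdot
\begin{cases}
\exp(-\cos(\pi\beta_j)\,t^{\beta_j}),&t>0,\\
\varepsilon_j|t|^{1/2}\exp(-|t|^{\beta_j}),&t<0.
\end{cases}
\end{equation}

\noindent\textbf{Step 3: two random measures.}
Put $t_0:=0$ and $\eta_0:=0$. Let $D_r^\pm$ be the set of $(t_1,\dots,t_r)$ with $t_1,\dots,t_{r-1}<0$ and $\pm t_r>0$. On these sets define
$$
W_r:=\prod_{j=1}^rk_j(t_{j-1},t_j),\qquad\eta_r:=\sum_{j=1}^r(t_j-t_{j-1})e_j=t_re_r+\sum_{j=1}^{r-1}|t_j|(e_{j+1}-e_j),
$$
$$
V_r:=\prod_{j=1}^r\exp\Big((\|e_{j+1}\|\,|t_j|)^{1/3}+\tfrac12\varepsilon_j|t_j|^{1/2}\Big).
$$
On $D_r^+$ the measure $\eta_r$ is non-negative and non-zero. By the triangle inequality and \eqref{orth}, there are $c_i>0$ independent of $r$ with
\begin{equation}\label{Vb}
\exp(\|\eta_r\|^{1/3})\le V_r,\qquad\exp(c_i|\langle f_i,\eta_r\rangle|^{1/2})\le V_r.
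\end{equation}
By \eqref{kb} and $\varepsilon_{j+1}\le\varepsilon_j/2$, the function $V_r|W_r|$ is bounded by a product with one factor for each variable $t=t_j$, namely
$$
C\exp\big((\|e_{j+1}\|\,|t|)^{1/3}\big)\cdot
\begin{cases}
\exp(-\cos(\pi\beta_j)\,t^{\beta_j}),&t>0,\\
\varepsilon_j|t|^{1/2}\exp(|t|^{\beta_{j+1}}-|t|^{\beta_j}),&t<0.
\end{cases}
$$
Its integrals over $t>0$ and $t<0$ are at most $A_j$ and $\varepsilon_jA_j$ respectively, for a finite $A_j$ that does not depend on the $\varepsilon$'s. Choose these so that also $\varepsilon_jA_{j+1}\le\frac12$. Then
\begin{equation}\label{sumb}
\int_{D_r^\pm}V_r|W_r|\,dt\le A_r\prod_{j<r}\varepsilon_jA_j\le2^{1-r}A_1.
\end{equation}

For $P\in\PP$, the quantity $P(\eta_r)$ is a polynomial in $t_r$ whose value at $t_r=t_{r-1}$ is $P(\eta_{r-1})$. Iterating \eqref{repr} gives
$$
P(0)=\sum_{r=1}^N\int_{D_r^+}P(\eta_r)W_r\,dt+\int_{D_N^-}P(\eta_N)W_N\,dt .
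$$
By \eqref{Vb} and \eqref{sumb}, all integrals converge absolutely and the last one tends to $0$. Let $\sigma$ be the sum over $r$ of the images of $\Ii_{D_r^+}W_r\,dt$ under $\eta_r$. It is a finite signed measure on $\R\setminus\{0\}$ with $\int P\,d\sigma=P(0)$. Hence $\lambda_1:=\sigma_+$ and $\lambda_2:=\sigma_-+\delta_0$ are different and have the same moments. Both are concentrated on finite absolutely continuous measures. By \eqref{Vb} and \eqref{sumb}, the $L^n(\lambda_l)-$norms of $\|\eta\|$ and of each $\langle f_i,\eta\rangle$ are $O(n^3)$ and $O(n^2)$ respectively.

\smallskip
\noindent\textbf{Step 4: two point processes.}
Let $\mu_l$ be the mixture over $\lambda_l(d\eta)$ of the Poisson processes with intensity $\eta$. It is concentrated on $\Gamma$, its correlation measures are $\int\eta^{\otimes n}\lambda_l(d\eta)$, and it determines $\lambda_l$ (see \cite[Chapter~13]{LP}). So $\mu_1\ne\mu_2$, and they have the same moments.

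Let $\gamma$ be Poisson with intensity $\eta$, let $|f|\le1$, and put $Z:=\langle f,\gamma\rangle-\langle f,\eta\rangle$. For $0<s\le1$,
$$
\mathbb E\,e^{\pm sZ}=\exp\langle e^{\pm sf}-1\mp sf,\eta\rangle\le e^{s^2\|\eta\|}.
$$
Using $|Z|^n\le(n/(es))^ne^{s|Z|}$ with $s^2=n/(n+\|\eta\|)$, we get $\mathbb E|Z|^n\le2\big(n(n+\|\eta\|)\big)^{n/2}$. Integration over $\lambda_l$ gives $\|\Phi_{f_i}\|_{L^n(\mu_l)}=O(n^2)$ for each $i$.

Finally, multiply each $f_i$ by a positive constant so that the norms of $\Phi_{f_i}$ in $L^n(\mu_1)$ and $L^n(\lambda_1)$ are at most $n^2$ for all $n$, and let $E$ be the resulting total set. By H\"older's inequality, Definition~\ref{defdet} holds for both sequences with $\xi_n=(2n)^{2n}$.
\end{proof}

\begin{remark}
The example can also be made to satisfy the almost-increasing assumption of \cite[Theorems~3.9 and~3.10]{IK}. Before Step~4, add to both $\lambda_l$ the image of $e^{-\sqrt t}dt$ on $(0,\infty)$ under $t\mapsto Mte_1$. This adds $2M^n(2n+1)!$ to the $n-$th moment of $\Phi_{f_1}$. For large $M$, the numbers $\rho_n:=\sup_{g_i\in E}|\langle g_1\otimes\dots\otimes g_n,\rho^{(n)}\rangle|$ then satisfy $c^nn^{2n}\le\rho_n\le n^{2n}$ for some $c>0$. Hence $\rho_n/n!\le(e/c)^s\rho_s/s!$ for $n\le s$.
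\end{remark}

\end{document}
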